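\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\def\Hyp{{\mathbb H}}
\def\P{{\cal P}}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Vacancies and Solid Circle Packings of the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the packing of the hyperbolic plane by the incircles of the faces of the tiling $\{7,3\}$ is strongly solid. This means that if one circle is removed and finitely many of the others are rearranged to form a packing, then the result is the original packing with one circle missing. L.~Fejes T\'oth conjectured this for the tilings $\{p,3\}$ with $p\ge 6$, and A.~Bezdek proved it for $p\ge 8$, so our theorem settles the remaining hyperbolic case. We also show, for every $p\ge 7$, that if $k$ circles are removed then a finite rearrangement can have only $O(k)$ circles away from the original positions.
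\end{abstract}

\section{Introduction}

A circle packing is a family of disks with disjoint interiors. The best known packings by congruent disks come from regular tilings. Let $\{p,3\}$ be the tiling by regular $p$-gons in which three faces meet at each vertex, and let $\P_p$ be the packing formed by the disks inscribed in its faces. Thus $\P_6$ is the hexagonal packing of the Euclidean plane, and for $p\ge 7$ the packing $\P_p$ lies in the hyperbolic plane $\Hyp^2$. In each case the density of a disk in its Voronoi cell is as large as it can be for disks of that radius [Fe1], [Fe2].

In $\Hyp^2$ a local bound of this kind does not lead directly to a notion of densest packing. A definite fraction of any bounded region lies close to its boundary, and an example of B\"or\"oczky [Bor] shows that two natural cell decompositions can assign different densities to one packing. L.~Fejes T\'oth [Fe3] proposed a notion of optimality that involves no limits. A packing is {\em solid} if, whenever finitely many of its disks are rearranged so as to form a packing together with the others, the new packing is congruent to the old one. The packings $\P_p$ are solid [Imr], [Fe3].

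A packing is {\em strongly solid} if it is still solid after any one of its disks has been removed. In other words, the room freed by the missing disk is useless: one can move the vacancy to another place, and one can do nothing else. Fejes T\'oth conjectured that $\P_p$ is strongly solid for all $p\ge 6$ [Fe3], [Fe4]. A.~Bezdek [Bez] proved the conjecture for $p\ge 8$. Partial results for the Euclidean packing $\P_6$ were obtained by B\'ar\'any and Dolbilin [BaD] and by Heppes [Hep]. As far as we know, the case $p=7$ has been open since Bezdek's paper of 1979. Accounts of the subject can be found in [BMP] and [FFK].

We consider two questions here. The first is the remaining hyperbolic case of the conjecture, and the second is a quantitative companion to it.

\begin{enumerate}
\item Is $\P_7$ strongly solid?
\item Suppose $k$ disks are removed from $\P_p$, where $p\ge 7$, and finitely many of the others are rearranged. How many disks can end up in positions that do not belong to $\P_p$?
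\end{enumerate}

We show that the answer to the first question is yes (corollary 3.2), and that the answer to the second is at most a constant times $k$ (theorem 3.3). The linear bound is special to negative curvature. In $\P_6$ one can translate a hexagonal patch of $n$ disks by a short vector after removing only $O(\sqrt n)$ disks around it.

The proofs go as follows. Call the centers of $\P_p$ {\em sites}, and say that a disk {\em blocks} a site if it overlaps the disk of $\P_p$ centered there. Both questions ask how many sites must be blocked by $n$ disks in new positions. Enlarge every disk to the circumradius of a face of $\{p,3\}$. The enlarged disks of $\P_p$ cover the plane. Fejes T\'oth's bound for Voronoi cells implies that a rearrangement with $k$ vacancies leaves uncovered an area of at most $k$ faces. This is explained in section 2. So our task is to find uncovered area.

For the first question we take a smallest counterexample. In it every blocked site is blocked at least twice. Euler's formula then shows that the set of blocked sites has at least seven ``corners'' (section 4). The two disks that block a corner have to keep away from each other and from the disks that stayed in place. As a result, more than one seventh of the area of a face is left uncovered near each corner (section 5). Seven corners therefore need more room than one vacancy provides.

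For the second question the difficulty is that a very small displacement uncovers very little area. We show by counting edges that a definite proportion of the blocked sites are far from every center (section 6). A pigeonhole argument over a bounded number of scales then produces uncovered area proportional to the number of blocked sites. Both arguments are assembled in section 3.

\section{The Framework}

Fix $p\ge 7$. Let $\Lambda$ be the set of {\bf sites}, that is, the centers of the faces of $\{p,3\}$. The face with center $\lambda$ is denoted by $H(\lambda)$ and is the Voronoi cell of $\lambda$. It has area $A=(p-6)\pi/3$. We write $r$ for its inradius and $R$ for its circumradius, and we put $\ell=2r$ and $\alpha=2\pi/p$.

The sites are the vertices of the dual tiling $\{3,p\}$, whose faces we call {\bf tiles}. A tile is an equilateral triangle with side $\ell$, angles $\alpha$ and circumradius $R$. Two sites are {\bf neighbors} if they span an edge of a tile. By the laws of cosines,
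\begin{equation}\label{basic}
\cosh \ell=\frac{\cos\alpha}{1-\cos\alpha}=\cosh^2R+\tfrac12\sinh^2R,\qquad \tanh r=\tanh R\,\cos(\pi/p).
\end{equation}
In particular $r<R<\ell$. We write $d$ for distance and $D(x,s)$ for the closed disk of radius $s$ about $x$.

A set of points is {\bf separated} if its distinct points are at distance at least $\ell$. These are the center sets of packings by disks of radius $r$. A {\bf rearrangement with $k$ vacancies} is a separated set $P$ such that $\Lambda\setminus P$ and $P\setminus\Lambda$ are finite and
$$|\Lambda\setminus P|=|P\setminus\Lambda|+k.$$
Such sets are exactly what one gets by deleting $k$ disks from $\P_p$ and rearranging finitely many others.

Throughout, $Q$ denotes a nonempty finite separated set that is disjoint from $\Lambda$. A point $q\in Q$ {\bf blocks} the site $\lambda$ if $d(q,\lambda)<\ell$. Let $B(Q)$ be the set of sites blocked by some point of $Q$, and let
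$$P(Q)=\big(\Lambda\setminus B(Q)\big)\cup Q .$$
This set is separated. For any separated set $P$, the {\bf uncovered set} is
$$U(P)=\{x\in\Hyp^2 : d(x,P)>R\}.$$

We will use convexity in the following two forms. First, the diameter of a triangle is the length of its longest side. Since disks are strictly convex, a point of a tile that is not a vertex is at distance less than $\ell$ from every point of that tile. Second, define $L(s,t,\gamma)$ by
$$\cosh L(s,t,\gamma)=\cosh s\cosh t-\sinh s\sinh t\cos\gamma .$$
Suppose $d(z,x)\le s$ and $d(z,y)\le t$, and the angle $xzy$ is at most $\gamma<\pi$. Opening the angle to $\gamma$ does not decrease $d(x,y)$, and it places $x$ and $y$ on a triangle with sides $s$, $t$ and $L(s,t,\gamma)$. Hence
\begin{equation}\label{diam}
d(x,y)\le\max\{s,\,t,\,L(s,t,\gamma)\}.
\end{equation}

The $p$ tiles at a site $\lambda$ divide the plane into $p$ closed angles with apex $\lambda$, which we call the {\bf sectors} at $\lambda$.

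\begin{lem}\label{sector}
Suppose $q\in Q$ blocks $\lambda$ and lies in the sector at $\lambda$ spanned by a tile $T$. Then $q$ blocks all three vertices of $T$, and no other point of $Q$ in this sector blocks $\lambda$.
\end{lem}

\begin{proof}
Let $y\ne\lambda$ be a point of the sector with $d(y,\lambda)\le\ell$. Open the angle $q\lambda y$ to $\alpha$. The two points then lie on an equilateral triangle of side $\ell$, and $q$ is not a vertex of it because $0<d(q,\lambda)<\ell$. So $d(q,y)<\ell$. Both claims follow.
\end{proof}

The next two lemmas are classical. They are the ingredients of Fejes T\'oth's bound for Voronoi cells [Fe1], [Fe2], and we prove them for completeness.

\begin{lem}\label{three}
If three points of a separated set lie in $D(x,R)$, then they lie on its boundary circle and any two of them subtend the angle $2\pi/3$ at $x$.
\end{lem}

\begin{proof}
None of the points is $x$, since $R<\ell$. Suppose two of them are at distances $s,t\le R$ from $x$ and subtend an angle $\gamma\le 2\pi/3$. By (\ref{basic}),
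$$\cosh\ell\le\cosh L(s,t,\gamma)\le\cosh^2R+\tfrac12\sinh^2R=\cosh\ell .$$
This forces $s=t=R$ and $\gamma=2\pi/3$. So none of the three angles is less than $2\pi/3$. Their sum is at most $2\pi$, so all of them equal $2\pi/3$.
\end{proof}

\begin{lem}\label{cell}
Let $P$ be separated and let $z\in P$. Let $C(z)$ be the intersection of $D(z,R)$ with the Voronoi cell of $z$ in $P$. Then $\area C(z)\ge A$.
\end{lem}

\begin{proof}
We obtain $C(z)$ from $D(z,R)$ by cutting off caps, one for each other point of $P$ at distance less than $2R$ from $z$. A point interior to two caps would be at distance less than $R$ from three points of $P$, which lemma \ref{three} forbids. So the caps have disjoint interiors, and so do the central angles that they subtend.

The chord of a cap is at distance at least $r$ from $z$. By (\ref{basic}), its central angle $2\phi$ satisfies $\phi\le\pi/p$. The part of $C(z)$ in this angle is an isosceles triangle. In polar coordinates its area is $2\phi\, m(\phi)$, where
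$$m(\phi)=\int_0^1\big(\cosh s(\phi,t)-1\big)\,dt,\qquad \tanh s(\phi,t)=\tanh R\,\frac{\cos\phi}{\cos t\phi}.$$
For $0\le t\le 1$ the logarithmic derivative of $\cos\phi/\cos t\phi$ with respect to $\phi$ is $t\tan t\phi-\tan\phi\le 0$. So $m$ is nonincreasing. When $\phi=\pi/p$ the triangle is one $p$-th of a face of $\{p,3\}$, so $m(\pi/p)=A/2\pi$. In the directions that meet no cap, the area per unit angle is $\cosh R-1=m(0)$. Thus the area per unit angle is at least $A/2\pi$ on each piece, and the lemma follows.
\end{proof}

\begin{lem}\label{budget}
$\area U\big(P(Q)\big)\le A\,\big(|B(Q)|-|Q|\big)$.
\end{lem}

\begin{proof}
Write $P=P(Q)$. Let $S$ be the set of sites at distance at most $2R$ from $Q$. It is finite and contains $B(Q)$. Put
$$W=\bigcup_{\lambda\in S}H(\lambda),\qquad P_S=\big(S\setminus B(Q)\big)\cup Q.$$
Let $x$ be an interior point of $H(\lambda)$, where $\lambda\notin S$. Then $\lambda\in P$ and $d(x,\lambda)\le R$. Also $x$ is closer to $\lambda$ than to any other site, and $d(x,Q)>R$. So $x$ lies neither in $U(P)$ nor in any $C(z)$ with $z\in P_S$.

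Up to sets of measure zero, then, $U(P)$ and the sets $C(z)$ with $z\in P_S$ are disjoint subsets of $W$. By lemma \ref{cell},
$$\area U(P)+A\,\big(|S|-|B(Q)|+|Q|\big)\le\area W=A\,|S|. \qedhere$$
\end{proof}

\section{Results}

We will prove the following.

\begin{thm}\label{main}
Let $p=7$. Every nonempty finite separated set $Q$ disjoint from $\Lambda$ satisfies
$$|B(Q)|\ge|Q|+2 .$$
\end{thm}

\begin{cor}\label{solid}
The packing $\P_7$ is strongly solid. Together with [Bez], this proves Fejes T\'oth's conjecture for every $p\ge 7$.
\end{cor}

\begin{thm}\label{linear}
For every $p\ge7$ there is a constant $c_p>0$ such that every nonempty finite separated set $Q$ disjoint from $\Lambda$ satisfies
$$|B(Q)|-|Q|\ge c_p\,|B(Q)| .$$
Consequently, a rearrangement with $k$ vacancies has at most $k/c_p$ points outside $\Lambda$.
\end{thm}

\noindent{\bf Remark}: The constant 2 in theorem \ref{main} cannot be increased, because the center $x$ of a tile $T$ blocks only the vertices of $T$. To see this, take any ray from $x$ and let $y$ be its point at distance $\ell$. Some vertex $v$ of $T$ makes an angle of at most $\pi/3$ with the ray. For $p=7$ we have $\cosh L(\ell,R,\pi/3)<1.55<\cosh\ell$. So both $x$ and $y$ are at distance less than $\ell$ from $v$, and hence so is the whole segment $xy$. This segment therefore contains no site other than $v$. It follows that $\P_7$ is not solid once two disks have been removed.

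\medskip

The proofs rest on some counting in the tiling $\{3,p\}$. For a set $X$ of sites, let $e(X)$ be the number of edges with both ends in $X$. An {\bf $X$-tile} is a tile with all three vertices in $X$. A {\bf corner} of $X$ is a site of $X$ that has exactly three neighbors in $X$, these three being consecutive around it. The next theorem is proved in section 4.

\begin{thm}\label{count}
Let $p\ge7$ and let $X$ be a nonempty finite set of sites.
\begin{enumerate}
\item $e(X)\le\frac{41}{14}|X|$.
\item At least $|X|$ tiles have exactly one vertex in $X$.
\item If every site of $X$ is a vertex of at least two $X$-tiles, then $X$ has at least seven corners.
\end{enumerate}
\end{thm}

Put $\rho=\ell-R$. Since $\rho<r$, the disks $D(\lambda,\rho)$ with $\lambda\in\Lambda$ are pairwise disjoint. Section 5 contains the proof of the following estimate.

\begin{thm}\label{corner}
Let $p=7$. If $\lambda$ is a corner of $B(Q)$ that is blocked by at least two points of $Q$, then
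$$\area\Big(U\big(P(Q)\big)\cap D(\lambda,\rho)\Big)>0.153 .$$
\end{thm}

Assuming theorems \ref{count} and \ref{corner} and the two lemmas of section 6, we can now deduce the main results.

\begin{proof}(of theorem \ref{main}):
Suppose the theorem is false, and choose $Q$ with $|B(Q)|\le|Q|+1$ and with $|Q|$ as small as possible. A single point that is not a site blocks the three vertices of a tile containing it. So $|Q|\ge2$.

Every site of $B(Q)$ is blocked by at least two points of $Q$. For if some site were blocked only by $q$, then the nonempty set $Q'=Q\setminus\{q\}$ would satisfy
$$|B(Q')|\le|B(Q)|-1\le|Q'|+1,$$
and it would be a smaller counterexample.

By lemma \ref{sector}, two points that block a site $\lambda$ lie in different sectors at $\lambda$, and the tiles spanning these sectors are $B(Q)$-tiles. So part 3 of theorem \ref{count} applies, and $B(Q)$ has at least seven corners. Theorem \ref{corner} applies to each of them and gives
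$$\area U\big(P(Q)\big)>7\cdot 0.153=1.071 .$$
On the other hand, lemma \ref{budget} gives $\area U\big(P(Q)\big)\le A=\pi/3<1.048$. This is a contradiction.
\end{proof}

\begin{proof}(of corollary \ref{solid}):
Let $P$ be a rearrangement with one vacancy, and let $Q=P\setminus\Lambda$. Suppose $Q$ is nonempty. As $P$ is separated, we have $B(Q)\subset\Lambda\setminus P$. So $|B(Q)|\le|Q|+1$, contrary to theorem \ref{main}. Hence $Q$ is empty and $P$ is $\Lambda$ with one site deleted. All such sets are congruent, since the symmetry group of the tiling is transitive on sites.
\end{proof}

\begin{proof}(of theorem \ref{linear}):
Let $\eta_1$ be the constant of lemma \ref{far}, and put $J=84p$. Applying lemma \ref{gap} repeatedly, choose $\eta_1>\eta_2>\dots>\eta_{J+1}>0$ and $\epsilon_1,\dots,\epsilon_J>0$ so that the conclusion of that lemma holds with $(\eta,\eta',\epsilon)=(\eta_j,\eta_{j+1},\epsilon_j)$ for each $j\le J$. Let $\epsilon$ be the smallest of the $\epsilon_j$. These numbers depend only on $p$.

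Given $Q$, write $F=B(Q)$ and $P=P(Q)$, and define
$$X_j=\{\lambda\in\Lambda : d(\lambda,P)>\eta_j\}.$$
Then $X_1\subset X_2\subset\dots\subset X_{J+1}\subset F$, and $|X_1|\ge|F|/42$ by lemma \ref{far}. There is an index $j\le J$ with
$$|X_{j+1}\setminus X_j|\le|F|/J .$$
By part 2 of theorem \ref{count}, at least $|F|/42$ tiles have exactly one vertex in $X_j$. At most $p|F|/J=|F|/84$ tiles have a vertex in $X_{j+1}\setminus X_j$. So at least $|F|/84$ tiles have one vertex at distance more than $\eta_j$ from $P$ and the other two at distance at most $\eta_{j+1}$ from $P$. By lemma \ref{gap}, each of these tiles contains uncovered area at least $\epsilon$. Lemma \ref{budget} now gives
$$A\,\big(|F|-|Q|\big)\ge\area U(P)\ge\epsilon|F|/84 .$$
This is the stated inequality with $c_p=\epsilon/(84A)$.

Finally, let $P'$ be a rearrangement with $k$ vacancies, and suppose $Q=P'\setminus\Lambda$ is nonempty. Since $B(Q)\subset\Lambda\setminus P'$, we get
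$$k\ge|B(Q)|-|Q|\ge c_p|B(Q)|\ge c_p|Q| . \qedhere$$
\end{proof}

\section{Edges, tiles and corners of finite sets of sites}

Our aim in this section is theorem \ref{count}. All three parts come from Euler's formula, used in the usual way for hyperbolic tilings.

We regard a set of sites as a plane graph, with the edges of $\{3,p\}$ that have both ends in the set. Call a finite set $X$ {\bf filled} if the graph $\Lambda\setminus X$ has no finite component. For an arbitrary finite nonempty $X$, let $Z$ be the union of the finite components of $\Lambda\setminus X$. There are only finitely many of these, since each contains a neighbor of a site of $X$. The set $\hat X=X\cup Z$ is finite and filled, and every neighbor of a site of $Z$ lies in $\hat X$.

\begin{lem}\label{euler}
Let $X$ be nonempty, finite and filled. Suppose that it has $n$ sites, $e$ edges and $\chi$ components, and that there are $t$ $X$-tiles. Then $n-e+t=\chi$. Moreover $e\le\frac{41}{14}n$, and at least $n$ tiles have exactly one vertex in $X$.
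\end{lem}

\begin{proof}
Every $X$-tile is a face of the graph $X$. Any other bounded face would contain the interior of a tile with a vertex $\nu\notin X$. It would then contain the whole component of $\nu$ in $\Lambda\setminus X$, which is infinite. So the bounded faces are exactly the $X$-tiles, and Euler's formula gives $n-e+t=\chi$.

Let $m_i$ be the number of tiles with exactly $i$ vertices in $X$. Counting incidences of tiles with the edges and with the sites of $X$, we find
$$2e=m_2+3t,\qquad pn=m_1+2m_2+3t .$$
Eliminating $t$ yields
\begin{equation}\label{ident}
e=3n-3\chi-m_2,\qquad m_1=(p-3)n-e+3\chi .
\end{equation}
In particular $e\le3n$, and so $m_1\ge(p-6)n\ge n$.

At most $2e/p\le6n/7$ sites of $X$ have all their neighbors in $X$. Any other site of $X$ is either a component by itself or a vertex of a tile with exactly two vertices in $X$. Hence
$$n/7\le\chi+2m_2\le2(3\chi+m_2).$$
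By (\ref{ident}), $e\le3n-n/14$.
\end{proof}

\begin{proof}(of theorem \ref{count}):
At least $p|Z|/2\ge3|Z|$ edges have an end in $Z$, and all of them are edges of $\hat X$. So lemma \ref{euler} gives
$$e(X)\le e(\hat X)-3|Z|\le\tfrac{41}{14}\big(|X|+|Z|\big)-3|Z|\le\tfrac{41}{14}|X| .$$
This is part 1.

If a tile has exactly one vertex in $\hat X$, then that vertex has a neighbor outside $\hat X$, so it belongs to $X$. Such a tile has exactly one vertex in $X$. By lemma \ref{euler} there are at least $|\hat X|\ge|X|$ of them. This is part 2.

Now assume the hypothesis of part 3. For $\lambda\in\hat X$, let $\deg(\lambda)$ be its degree in $\hat X$ and let $t(\lambda)$ be the number of $\hat X$-tiles containing it. Put
$$\kappa(\lambda)=6-3\deg(\lambda)+2t(\lambda).$$
By lemma \ref{euler}, the sum of $\kappa$ over $\hat X$ is six times the number of components of $\hat X$. In particular it is at least 6.

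Call $\lambda\in\hat X$ {\bf interior} if all its neighbors are in $\hat X$. For such a site, $\kappa(\lambda)=6-p\le-1$. If $\lambda$ is not interior then $\lambda\in X$, so $t(\lambda)\ge2$ and $\deg(\lambda)\ge t(\lambda)+1$. This gives
$$\kappa(\lambda)\le3-t(\lambda)\le1 .$$
The value 1 is attained only if $t(\lambda)=2$ and $\deg(\lambda)=3$. In that case the two $\hat X$-tiles at $\lambda$ are adjacent, and both are $X$-tiles by hypothesis, so $\lambda$ is a corner of $X$. As $\kappa$ takes integer values, the number of corners of $X$ is at least 6 plus the number of interior sites.

It remains to find one interior site. If there were none, then every site of $\hat X$ would have a neighbor in an infinite component of $\Lambda\setminus\hat X$, and so would lie on the unbounded face of $\hat X$. The graph $\hat X$ would be outerplanar and would have a vertex of degree at most 2. But we have seen that every degree is at least 3.
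\end{proof}

\section{Uncovered area at a corner}

Here we prove theorem \ref{corner}, so $p=7$ and $\alpha=2\pi/7$. From (\ref{basic}) we obtain, to six decimal places,
$$\begin{array}{lll}
\ell=1.090550, & \cosh\ell=1.655971, & \tanh\ell=0.797079,\\
R=0.620672, & \cosh R=1.198880, & \sinh R=0.661297,\\
\rho=0.469878, & \cosh\rho=1.112439, & \sinh\rho=0.487360.
\end{array}$$

Let $\lambda$ be a corner of $B(Q)$ that is blocked at least twice. Use polar coordinates centered at $\lambda$, and let $\nu_j$ be the neighbor of $\lambda$ in the direction $j\alpha$, for $-3\le j\le3$. Choose the coordinates so that the neighbors in $B(Q)$ are $\nu_{-1},\nu_0,\nu_1$. By lemma \ref{sector}, a point that blocks $\lambda$ lies in one of the two sectors $[0,\alpha]$ and $[-\alpha,0]$, and each sector contains at most one such point. So $\lambda$ is blocked by exactly two points: a point $q_+$ in the first sector and a point $q_-$ in the second. Put
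$$a=d(\lambda,q_+),\qquad b=d(\lambda,q_-).$$
After a reflection we may assume $0<a\le b<\ell$.

\begin{lem}\label{ab}
One of the following holds:
\begin{enumerate}
\item $a>0.358$ and $b>1.03$;
\item $a>0.45$ and $b>0.9$;
\item $a>0.6$ and $b>0.7$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0<s\le\ell$, let $\beta(s)$ be the base angle of an isosceles triangle with base $s$ and legs $\ell$. Thus
$$\cos\beta(s)=\frac{\tanh(s/2)}{\tanh\ell},$$
and $\beta$ is decreasing. Two points at distances $s$ and $\ell$ from $\lambda$ are at distance at least $\ell$ from each other exactly when they subtend an angle of at least $\beta(s)$ at $\lambda$.

The site $\nu_2$ is not blocked, so the direction of $q_+$ is at most $2\alpha-\beta(a)$. The direction of $q_-$ is at least $-\alpha$. Hence the angle $\gamma=q_+\lambda q_-$ satisfies
\begin{equation}\label{gam}
\gamma\le3\alpha-\beta(a).
\end{equation}

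We also have $\gamma>\beta(a)$. Otherwise, let $y$ be the point at distance $\ell$ from $\lambda$ on the ray through $q_-$. Then $d(q_+,y)\le\ell$ and $d(q_+,\lambda)<\ell$. Since $q_-$ lies strictly between $\lambda$ and $y$, convexity would give $d(q_+,q_-)<\ell$, which is false.

Combining the two bounds on $\gamma$ gives $\beta(a)<3\pi/7$. Therefore
$$\tanh(a/2)>\tanh\ell\,\cos(3\pi/7)>0.1773>\tanh(0.179),$$
and $a>0.358$.

Next suppose $a\le s$ and $b\le t$, where $s,t<\ell$. By (\ref{gam}) we have $\gamma\le\gamma_s:=3\alpha-\beta(s)$. Since $d(q_+,q_-)\ge\ell$, inequality (\ref{diam}) forces $L(s,t,\gamma_s)\ge\ell$. Here are the rounded values for three choices of $(s,t)$.
$$\begin{array}{cc|ccc}
s&t&\beta(s)&\gamma_s&\cosh L(s,t,\gamma_s)\\ \hline
0.45&1.03&1.2895&1.4033&1.647\\
0.6&0.9&1.1967&1.4961&1.650\\
0.7&0.7&1.1351&1.5577&1.568
\end{array}$$
Each entry of the last column is less than $\cosh\ell>1.655$. So in each row it is impossible to have both $a\le s$ and $b\le t$.

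If $a\le0.45$, the first row gives case 1. If $0.45<a\le0.6$, the second row gives case 2. If $a>0.6$, the third row and the inequality $a\le b$ give case 3.
\end{proof}

Let $g(s)$ be the area of $D(\lambda,\rho)\cap D(q,R)$, where $q$ is a point at distance $s$ from $\lambda$.

\begin{lem}\label{lens}
The function $g$ is nonincreasing, and $g(a)+g(b)<0.553$.
\end{lem}

\begin{proof}
Let $q'$ lie beyond $q$ on a ray from $\lambda$. The reflection that exchanges $q$ and $q'$ maps $D(q',R)\setminus D(q,R)$ onto $D(q,R)\setminus D(q',R)$, and it brings each point of the first set closer to $\lambda$. This proves monotonicity.

For $R-\rho<s<R+\rho$, the two boundary circles meet. One of their common points forms a triangle with $\lambda$ and $q$. Let $\theta_1,\theta_2,\theta_3$ be its angles at $\lambda$, at $q$ and at the third vertex. Then
\begin{gather*}
\cos\theta_1=\frac{\cosh s\cosh\rho-\cosh R}{\sinh s\sinh\rho},\qquad
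\cos\theta_2=\frac{\cosh s\cosh R-\cosh\rho}{\sinh s\sinh R},\\
\cos\theta_3=\frac{\cosh\rho\cosh R-\cosh s}{\sinh\rho\sinh R}.
\end{gather*}
The area of the intersection is the sum of the areas of two circular sectors, minus twice the area of this triangle. That is,
\begin{align*}
g(s)&=2\theta_1(\cosh\rho-1)+2\theta_2(\cosh R-1)-2(\pi-\theta_1-\theta_2-\theta_3)\\
&=2\theta_1\cosh\rho+2\theta_2\cosh R+2\theta_3-2\pi .
\end{align*}
We need six values. In the following table the angles are rounded to four decimal places. The resulting error in $g(s)$ is less than $0.0004$, and the bounds in the last column allow for it.
$$\begin{array}{l|ccc|c}
s&\theta_1&\theta_2&\theta_3&g(s)\\ \hline
0.358&1.6516&0.8250&0.5838&<0.538\\
0.45&1.4465&0.8202&0.7730&<0.449\\
0.6&1.1741&0.7474&1.0929&<0.308\\
0.7&1.0075&0.6727&1.3247&<0.222\\
0.9&0.6596&0.4686&1.8843&<0.078\\
1.03&0.3585&0.2616&2.4361&<0.015
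\end{array}$$
In the three cases of lemma \ref{ab}, the sum $g(a)+g(b)$ is therefore less than $0.553$, $0.527$ and $0.530$, respectively.
\end{proof}

\begin{proof}(of theorem \ref{corner}):
The site $\lambda$ is not in $P(Q)$, and every point of $P(Q)$ other than $q_+$ and $q_-$ is at distance at least $\ell=R+\rho$ from $\lambda$. So an interior point of $D(\lambda,\rho)$ is uncovered unless it lies in $D(q_+,R)$ or $D(q_-,R)$. The disk $D(\lambda,\rho)$ has area $2\pi(\cosh\rho-1)>0.706$. By lemma \ref{lens}, its uncovered part has area greater than $0.706-0.553=0.153$.
\end{proof}

\section{Small displacements}

We return to arbitrary $p\ge7$ and prove the two lemmas used for theorem \ref{linear}. The first says that a rearrangement cannot consist almost entirely of small displacements.

\begin{lem}\label{far}
There is a constant $\eta_1>0$, depending only on $p$, such that for every $Q$ at least $|B(Q)|/42$ sites are at distance more than $\eta_1$ from $P(Q)$.
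\end{lem}

\begin{proof}
Let $\lambda$ and $\mu$ be neighbors. Let $x$ and $y$ be points with $a=d(x,\lambda)\le r/2$ and $b=d(y,\mu)\le r/2$. Suppose that the angles $x\lambda\mu$ and $y\mu\lambda$ are at most $3\pi/7$, where the condition on an angle is dropped if the corresponding distance is zero. The distance function is smooth off the diagonal. So the first variation formula and Taylor's theorem give
$$d(x,y)\le\ell-(a+b)\cos(3\pi/7)+C(a+b)^2,$$
with a constant $C>0$ depending only on $p$. Choose $\eta_1\in(0,r/2)$ so that $2C\eta_1<\cos(3\pi/7)$. Then, under the same angle conditions,
\begin{equation}\label{short}
d(x,y)<\ell\quad\text{whenever } a,b\le\eta_1 \text{ and } a+b>0 .
\end{equation}

Write $F=B(Q)$, and let $Y$ be the set of sites of $F$ at distance at most $\eta_1$ from $P(Q)$. For $\lambda\in Y$ there is exactly one point $q_\lambda\in P(Q)$ within distance $\eta_1$ of $\lambda$. This point is not a site, so it belongs to $Q$. Distinct sites give distinct points.

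Draw an arrow from $\lambda\in Y$ to a neighbor $\mu$ if the angle $q_\lambda\lambda\mu$ is at most $3\pi/7$. A closed angle of size $6\pi/7\ge3\alpha$ at $\lambda$ contains at least three neighbors. So at least three arrows leave each site of $Y$.

By (\ref{short}) with $x=q_\lambda$ and $y=\mu$, every arrow ends in $F$. By (\ref{short}) with $x=q_\lambda$ and $y=q_\mu$, no edge carries arrows in both directions. Part 1 of theorem \ref{count} now gives
$$3|Y|\le e(F)\le\tfrac{41}{14}|F| .$$
So $|F\setminus Y|\ge|F|/42$.
\end{proof}

The second lemma finds uncovered area where the size of the displacement changes abruptly.

\begin{lem}\label{gap}
For every $\eta>0$ there are $\eta'\in(0,\eta)$ and $\epsilon>0$, depending only on $\eta$ and $p$, with the following property. Let $P$ be a separated set, and let $T$ be a tile with vertices $\lambda,\mu,\mu'$ such that
$$d(\lambda,P)>\eta,\qquad d(\mu,P)\le\eta',\qquad d(\mu',P)\le\eta'.$$
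Then $\area\big(T\cap U(P)\big)\ge\epsilon$.
\end{lem}

\begin{proof}
By symmetry we may fix $T$ and the labels of its vertices. If the lemma fails, there are separated sets $P_n$ such that $d(\lambda,P_n)>\eta$, while $d(\mu,P_n)$, $d(\mu',P_n)$ and the area of $T\cap U(P_n)$ all tend to zero. Discard the points of $P_n$ at distance more than $R$ from $T$. This does not change $T\cap U(P_n)$, and a bounded number of points remain. After passing to a subsequence, they converge to a finite separated set $P_\infty$. This set contains $\mu$ and $\mu'$ but not $\lambda$.

Every interior point of $T$ is within distance $R$ of $P_\infty$. Otherwise a fixed small disk in $T$ would lie in $U(P_n)$ for all large $n$.

Let $x$ be the center of $T$. A point $y$ strictly between $x$ and $\lambda$ is at distance more than $R$ from $\mu$ and from $\mu'$, because the angles $yx\mu$ and $yx\mu'$ are obtuse. So $y$ is within distance $R$ of some other point of $P_\infty$. Letting $y$ tend to $x$, we find $z\in P_\infty\setminus\{\mu,\mu'\}$ with $d(z,x)\le R$. Lemma \ref{three}, applied to $\mu$, $\mu'$ and $z$, shows that $z=\lambda$. This is a contradiction.
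\end{proof}

\section{Questions}

\begin{enumerate}

\item The best constant: Our proof of theorem \ref{linear} uses compactness and gives no useful value for $c_p$. What is the infimum of $|B(Q)|/|Q|$? Is it approached by large patches of a congruent copy of $\Lambda$?

\item Two vacancies: The remark in section 3 shows that equality can hold in theorem \ref{main}, and theorem \ref{linear} shows that the sets $Q$ for which it holds have bounded size. How large can they be? An answer would give the largest number of disks that two vacancies can set free.

\item Closed surfaces: Suppose a closed hyperbolic surface is tiled by $N$ faces of $\{7,3\}$. Is every packing of this surface by $N-1$ disks of radius $r$ contained in a packing by $N$ disks of radius $r$? The area bound of section 2 has an analogue on such a surface. However, the set of blocked sites need not have any corners, so the proof of theorem \ref{main} does not carry over.

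\item Higher dimensions: The honeycomb $\{5,3,3,3\}$ of hyperbolic 4-space has regular 120-cells as its cells and a simplex as its vertex figure. So the balls inscribed in its cells form a natural analogue of $\P_p$. Do theorems \ref{main} and \ref{linear} have counterparts for this packing?

\end{enumerate}

\end{document}
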